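\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\fra{\mathfrak{a}}
\newcommand\sfw{{\sf w}}
\newcommand\sfb{{\sf b}}
\newcommand\sfg{{\sf g}}
\newcommand\sfc{{\sf c}}
\newcommand\sfF{{\sf F}}
\newcommand\jz{\langle z\rangle}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Recovery of singular drifts]{On recovery of critical and supercritical drifts in parabolic equations from lateral Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

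\begin{abstract}
We prove a uniqueness theorem in the inverse boundary value problem for the heat equation with unbounded lower-order coefficients that are only measurable in $t$. The drift is the sum of a term of critical integrability, for instance from a Ladyzhenskaya-Prodi-Serrin class, and a divergence-free term from the supercritical space $L_2((0,T),L_p)$, where $p\geq d$ and $p>2$. No smallness is required. The lateral Cauchy data determine the curl of the drift and, if its divergence is known, the drift itself and the potential. In particular, Leray-Hopf flows in dimensions $2$, $3$, and $4$ are determined by boundary measurements of a passive scalar.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $T\in(0,\infty)$, and let $\Omega\subset\bR^d$ be a bounded Lipschitz domain such that $\bR^d\setminus\bar\Omega$ is connected. In $Q=(0,T)\times\Omega$ consider the operator
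\begin{equation}\label{1.1}
\cL u=\partial_tu-\Delta u+A\cdot Du+(c+\Div g)u,
\end{equation}
whose coefficients depend on $(t,x)$. The inverse problem is to find them from the lateral Dirichlet and Neumann data of the solutions of $\cL u=0$ that vanish at $t=0$. These data do not change if $\cL$ is replaced with $e^{-\phi}\cL e^{\phi}$, where $\phi$ is regular and vanishes on $\partial\Omega$. Hence $A$ can only be found up to a gradient. Caro and Kian \cite{CK} proved that it is indeed determined up to a gradient if $A$ and $g$ are {\em bounded\/} and $c\in L_\infty((0,T),L_r)$, $r>2d/3$.

The direct problem needs much less than boundedness. Its natural, scale invariant, assumption is the Ladyzhenskaya-Prodi-Serrin condition
\begin{equation}\label{1.2}
A\in L_q((0,T),L_r),\qquad \frac dr+\frac2q\leq1,\quad r>d.
\end{equation}
For divergence-free $A$ one goes further still, and has to, because weak solutions of the three-dimensional Navier-Stokes equations are not known to satisfy \eqref{1.2}. Here we prove uniqueness in the inverse problem under \eqref{1.2}, equality included, and for real divergence-free drifts under the condition
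\begin{equation}\label{1.3}
A\in L_2((0,T),L_p),\qquad p\geq d,\quad p>2.
\end{equation}
For $p=d$ this is a point of the line $d/r+2/q=2$, which bounds the range where solutions are locally bounded (see \cite{AD}).

The usual proofs employ solutions of the form $e^{\rho^2t+\rho\omega\cdot x}(a+o(1))$, where $a$ is the exponential of a line integral of $A$ and the remainder is controlled by a Carleman estimate. Under \eqref{1.2} or \eqref{1.3} such an $a$ need not be locally integrable. We use instead solutions of the Cauchy problem that are seen only near one segment, traversed in a short time $h$, and we give up a small set of segments depending on $h$. Around a point moving along a typical segment, the maximal function controls a Morrey norm of $A$ centered at this point. This is enough to compare $|A|$ with the harmonic oscillator, and an energy estimate with a Gaussian weight then gives the asymptotics of the solution. Neither Carleman estimates nor unique continuation are used.

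The recovery of time-dependent potentials goes back to Isakov \cite{Is}; see also \cite{ChK}. After \cite{CK}, time-dependent drifts were studied with partial data and on manifolds, for instance in \cite{SV}, \cite{Bu}, \cite{LP}. In all results known to us the drift is at least bounded. For elliptic equations, bounded magnetic potentials are treated in \cite{KU}, some unbounded ones in \cite{Ha}, and conductivities with square integrable gradient in the recent paper \cite{CJLT}. Our problem does not reduce to an elliptic one, since the coefficients depend on $t$.

Several of our tools have a history. Short-time asymptotics of transition densities observed outside a domain were related to the X-ray transform in \cite{ABKS} and \cite{AM} for regular time-independent drifts. Energy estimates with Gaussian weights are those of Aronson \cite{Ar}. Energy estimates replace Carleman estimates in a parabolic inverse problem in \cite{Fe}, and Gaussian beams for \eqref{1.1} appear in \cite{LP}. Other sources are indicated where they are used.

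We finish with some notation. Functions are complex valued unless stated otherwise, $a\cdot b=\sum_ia^ib^i$, and $(f,\eta)=\int_{\bR^d}f\eta\,dx$, with no conjugation. By $Du$ we mean the gradient in the space variables, $B_\rho(x)$ is the open ball of radius $\rho$ centered at $x$, $B_\rho=B_\rho(0)$, and $\jz=1+|z|$. The norm in $L_r=L_r(\bR^d)$ is $\|\cdot\|_r$, and $L_qL_r$ is the $L_q$-space of $L_r$-valued functions on a time interval that is clear from the context. We write $f^{(\ep)}$ for the mollification of $f$ in the space variables with a nonnegative even kernel supported in $B_\ep$. Finally, $\bM$ is the Hardy-Littlewood maximal operator in $\bR^d$, and $N$ denotes various finite constants.

\section{Main result}

Fix $R$ such that $\bar\Omega\subset B_R$ and a finite $p$ such that
\begin{equation}\label{2.1}
p\geq d,\quad p>2.
\end{equation}
Suppose that on $(0,T)\times\bR^d$ we have Borel vector fields $w,b,g$ and a Borel function $c$, all vanishing for $|x|\geq R$. Set
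$$
\cL u=\partial_tu-\Delta u+(w+b)\cdot Du+\Div(gu)+cu,
$$
$$
A=w+b+g,\quad F=|b|^2+|g|^2+|c|.
$$
This is the operator \eqref{1.1}. We call it {\em admissible\/} if

(a) $w,b,g\in L_2L_p$, $c\in L_1L_{p/2}$, $w$ is real, and $\Div w=0$;

(b) for any $\delta>0$ there is a nonnegative $\lambda_\delta\in L_1(0,T)$ such that for almost all $t$ and all $\psi\in W^1_2(\bR^d)$
\begin{equation}\label{2.2}
\int_{\bR^d}F(t,x)|\psi|^2\,dx\leq\delta\|D\psi\|_2^2+\lambda_\delta(t)\|\psi\|_2^2.
\end{equation}
Note that $w$ does not enter (b).

For a domain $G$ introduce
$$
\fra_G(u,\eta)=\int_G\big[Du\cdot D\eta+\eta(w+b)\cdot Du-ug\cdot D\eta+cu\eta\big]\,dx,
$$
and let $\cE(G)$ be the space of $u(t,x)$ that are bounded in $t$ as $L_2(G)$-valued functions and square integrable in $t$ as $W^1_2(G)$-valued ones. We drop $G$ if $G=\bR^d$. For $u\in\cE(\Omega)$ define
$$
\cN u(\eta)=\int_0^T\Big(\fra_\Omega(u,\eta)-\int_\Omega u\partial_t\eta\,dx\Big)dt,\quad\eta\in C_0^\infty([0,T)\times\bR^d).
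$$
The integrals converge by (a) and (b), since $u$ has an extension of class $\cE$. If $\cN u(\eta)=0$ for all $\eta$ supported in $[0,T)\times\Omega$, then $u$ is a weak solution of $\cL u=0$ in $Q$ with $u(0)=0$, and $\cN u$ is the weak form of its flux $(Du-gu)\cdot\nu$ through $\partial\Omega$. By $\cC(\cL)$ we denote the set of the pairs $(u|_{(0,T)\times\partial\Omega},\cN u)$ for all such $u$. In the setting of \cite{CK} this is the graph of the Dirichlet-to-Neumann map.

\begin{theorem}\label{main}
Let $\cL_1,\cL_2$ be admissible, let $(A_1,g_1,c_1)=(A_2,g_2,c_2)$ outside $Q$, and let $\cC(\cL_1)=\cC(\cL_2)$. Then

(i) there is $\phi\in L_2((0,T),W^1_p(\bR^d))$, vanishing outside $Q$, such that
$$
A_1-A_2=2D\phi;
$$

(ii) if $\re\phi$ is bounded and the distribution
\begin{equation}\label{2.3}
V:=\partial_t\phi-\Delta\phi-D\phi\cdot D\phi+A_1\cdot D\phi+c_1-c_2+\Div(g_1-g_2)
\end{equation}
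on $(0,T)\times\bR^d$ belongs to $L_1L_r$ for some $r>1$, then $V=0$, that is, $\cL_2=e^{-\phi}\cL_1e^{\phi}$;

(iii) if $\Div A_1=\Div A_2$ in $Q$, then $A_1=A_2$, and if in addition $g_1=g_2$, then $c_1=c_2$.
\end{theorem}

The theorem rests on a reconstruction formula. Fix a nonnegative $\chi\in C_0^\infty(B_1)$ with $\chi(0)>0$ and set $\kappa=(e^{\Delta}\chi,\chi)>0$. Take $\theta\in\bR^d$ and a ball $Y$. For $(s,y)\in\Pi:=(0,T)\times Y$ and $0<h<\min(1,T-s)$ define
$$
\ell(t,x)=\frac{|\theta|^2(t-s)}{4h^2}-\frac{\theta\cdot(x-y)}{2h},
$$
\begin{equation}\label{2.4}
u_0(x)=e^{\ell(s,x)}\chi\Big(\frac{x-y}{\sqrt h}\Big),\quad
v_0(x)=\frac{e^{-\ell(s+h,x)}}{h^{d/2}}\chi\Big(\frac{x-y-\theta}{\sqrt h}\Big).
\end{equation}
Let $u$ solve $\cL u=0$ in $(s,T)\times\bR^d$ with $u(s)=u_0$ (see Theorem \ref{cauchy}), and set
$$
I_h(s,y)=(u(s+h),v_0).
$$
For $h\geq T-s$ put $I_h(s,y)=0$.

\begin{theorem}\label{formula}
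If $\cL$ is admissible, then as $h\downarrow0$
\begin{equation}\label{2.5}
I_h(s,y)\to\kappa\exp\Big(\frac12\int_0^1\theta\cdot A(s,y+\tau\theta)\,d\tau\Big)
\end{equation}
in measure on $\Pi$.
\end{theorem}

Sections \ref{s3} and \ref{s4} are preparatory. We prove Theorem \ref{formula} in Section \ref{s5} and Theorem \ref{main} in Section \ref{s6}.

\begin{remark}
Let $w=0$, and let each of $|b|$, $|g|$, $|c|^{1/2}$ be given in $Q$, satisfy \eqref{1.2}, and be extended by zero. Then $\cL$ is admissible. Indeed, (a) holds with some $p>d$. Furthermore, by the H\"older and Gagliardo-Nirenberg inequalities
$$
\|b\psi\|_2^2\leq N\|b\|_r^2\|D\psi\|_2^{2d/r}\|\psi\|_2^{2-2d/r}
\leq\delta\|D\psi\|_2^2+N(\delta)\|b\|_r^{2/(1-d/r)}\|\psi\|_2^2,
$$
and $2/(1-d/r)\leq q$. If $d\geq3$, the class $C([0,T],L_d)$ is also allowed, because its elements are sums of bounded functions and functions that are small in $L_\infty L_d$. Thus (i) contains the first assertion of Theorem 1.1 of \cite{CK}. In this case (i) and (iii) require no information about the coefficients on $\partial\Omega$.
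\end{remark}

\begin{remark}
Let $d\in\{2,3,4\}$ and let $w_1,w_2$ be Leray-Hopf solutions of the Navier-Stokes equations in $Q$ with the no-slip condition. Extended by zero, they are divergence free and belong to $L_2((0,T),W^1_2)\subset L_2L_4$. By (iii), if the operators $\partial_t-\Delta+w_j\cdot D$ have the same Cauchy data, then $w_1=w_2$ almost everywhere in $Q$, whether or not the flows develop singularities. The Navier-Stokes equations themselves play no role here, so the forces may be unknown.
\end{remark}

\begin{remark}
Assertion (ii) says that a discrepancy in the zeroth-order terms is impossible unless it is more singular than the potentials themselves. The condition on $V$ holds if $\partial_t(A_1-A_2)$ and $\Div(A_1-A_2-2g_1+2g_2)$, taken in $(0,T)\times\bR^d$, are in $L_1L_r$ for some $r>1$. Conditions of this type are also imposed in \cite{CK} for bounded coefficients. We do not know whether they can be dropped.
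\end{remark}

\begin{remark}\label{sharp}
The restriction $p\geq d$ in Theorem \ref{formula} is sharp. Let $2<p<d$. We construct a real divergence-free $w\in L_\infty L_p$ such that, for $\cL=\partial_t-\Delta+w\cdot D$ and suitable $\theta$ and $Y$, we have $I_h\to\infty$ on $\Pi$ along a sequence. Section \ref{s3} uses only $p>2$, so $I_h$ is well defined. Whether Theorem \ref{main} survives for such $p$ is left open.

Take $1<a<\min(2,d/p)$ and for $k\geq5$ set $\rho_k=2^{-k}$, $h_k=\rho_k^a$,
$$
x_k(t)=e_1\cos(6\pi t/h_k)+e_2\sin(6\pi t/h_k)+10\rho_ke_3,
$$
where $e_i$ are the basis vectors. If $\zeta_0\in C_0^\infty(B_3)$ equals $1$ in $B_2$ and $e\in\bR^d$, then the field with components $(d-1)^{-1}\sum_jD_j[\zeta_0(e^ix^j-e^jx^i)]$ is divergence free and equals $e$ in $B_2$. Hence there are divergence-free $w_k$, supported in $B_{3\rho_k}(x_k(t))$, equal to $x_k'(t)$ in $B_{2\rho_k}(x_k(t))$, and such that $|w_k|\leq N/h_k$. They live in the disjoint layers $7\rho_k\leq x^3\leq13\rho_k$. Since $\|w_k(t)\|_p\leq N\rho_k^{d/p-a}$, we have $w:=\sum_kw_k\in L_\infty L_p$.

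Let $\theta=-2e_1$ and $Y=B_\delta(e_1-2\delta e_3)$. Fix $(s,y)\in\Pi$, take $k$ large, and write $\rho=\rho_k$, $h=h_k$. Define a path $\xi(t)$, $s\leq t\leq s+h$, as follows. In time $h/8$ it goes straight from $y$ to $(1+20\rho)e_1-2\rho e_3$, and in time $\rho h$ it rises to the level $x^3=10\rho$. It waits there at most $h/3$ and then in time $\rho h$ goes to $e_1+10\rho e_3$, arriving together with $x_k$. It follows $x_k$ for half a turn, which takes $h/6$. By two more legs of duration $\rho h$, the mirror images of the previous ones, it comes to $-(1+20\rho)e_1-2\rho e_3$. In the remaining time, which is at least $h/8$, it goes straight to $y+\theta$.

Let $K(t)$ be the supremum of $|w(t,\cdot)-\xi'(t)|$ over $B_\rho(\xi(t))$. Then $K\leq N\delta/h$ on the first and last legs, $K\leq N/h$ on the four short ones, and $K=0$ otherwise. Therefore,
$$
\int_s^{s+h}K^2\,dt\leq N(d)(\delta^2+\rho)/h.
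$$
Direct differentiation shows that $\zeta=(1-4|x-\xi(t)|^2/\rho^2)_+^2$ satisfies
$$
-\Delta\zeta+K|D\zeta|\leq\Lambda\zeta,\quad\Lambda:=4(d+1)^2\rho^{-2}+K^2.
$$
So $\zeta\exp(-\int_s^t\Lambda)$ is a subsolution for the drift $w^{(\ep)}$ if $\ep<\rho/2$. We apply the maximum principle and let $\ep\downarrow0$, using Theorem \ref{cauchy}. Observe that $h=o(\rho)$, $\rho=o(\sqrt h)$, $\ell(s,\cdot)=O(\rho/h)$ in $B_\rho(y)$, and $\ell(s+h,\cdot)=-1/h+O(\rho/h)$ in $B_\rho(y+\theta)$. It follows that
$$
\liminf_{k\to\infty}h_k\ln I_{h_k}(s,y)\geq1-N(d)\delta^2,
$$
which is positive for small $\delta$.
\end{remark}

\section{The Cauchy problem in the whole space}\label{s3}

In this section $\cL$ is admissible. Let $\cE_*$ be the set of $u\in\cE$ that belong to $L_\infty L_m$ for all $m\in[2,\infty)$. We say that $u\in\cE$ solves $\cL u=f$, $u(s)=u_0$, if for all $\eta\in C_0^\infty(\bR^d)$ and $t\geq s$
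$$
(u(t),\eta)=(u_0,\eta)+\int_s^t\big[(f,\eta)-\fra(u,\eta)\big]\,d\sigma.
$$
This is equivalent to the formulation with test functions of $(t,x)$ once $u$ is replaced with its version that is weakly continuous in $L_2$, as we always do. The adjoint problem $\cL^*v=0$, $v(t)=v_0$, means that for $t'\leq t$
$$
(\eta,v(t'))=(\eta,v_0)-\int_{t'}^t\fra(\eta,v)\,d\sigma.
$$
Since $\int w\cdot D(v\eta)\,dx=0$, after time reversal this is the direct problem for the admissible operator with coefficients
\begin{equation}\label{3.1}
(-w,-g,-b,c)\quad\text{in place of}\quad(w,b,g,c).
\end{equation}

\begin{lemma}\label{duality}
Let $r\in(1,2]$ and $f\in L_1L_r$. Suppose that on $(s,t)$ we have $u\in\cE$, $v\in\cE_*$, $\cL u=f$, and $\cL^*v=0$. Then
$$
(u(t),v(t))=(u(s),v(s))+\int_s^t(f,v)\,d\sigma.
$$
\end{lemma}

Proof. The $L_2$-valued functions $u^{(\ep)}$ and $v^{(\ep)}$ are absolutely continuous, and
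$$
\frac d{d\sigma}(u^{(\ep)},v^{(\ep)})=(f,v^{(\ep)(\ep)})-\fra(u,v^{(\ep)(\ep)})+\fra(u^{(\ep)(\ep)},v).
$$
By \eqref{2.2} with $\delta=1$ and H\"older's inequality, $|\fra(u,v)|$ does not exceed
$$
N\big(\|Du\|_2+\lambda_1^{1/2}\|u\|_2\big)\big(\|Dv\|_2+\lambda_1^{1/2}\|v\|_2+\|w\|_p\|v\|_{2p/(p-2)}\big).
$$
This expression is integrable in time and does not increase if $u$ or $v$ is mollified. It remains to integrate and let $\ep\downarrow0$ by dominated convergence. \qed

Let $\cL^{(\ep)}$ be obtained from $\cL$ by mollifying $w,b,g,c$. It satisfies (a), and by Jensen's inequality and translation invariance it satisfies (b) with the same $\lambda_\delta$. Given $u_0\in C_0^\infty(\bR^d)$, successive approximations on short time intervals produce a solution $u_\ep$ of $\cL^{(\ep)}u_\ep=0$, $u_\ep(s)=u_0$, of class $C([s,T],W^n_2)$ for every $n$. The lower-order terms have bounded support, so Duhamel's formula shows that
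\begin{equation}\label{3.2}
|D^nu_\ep(t,x)|\leq Ne^{-|x|^2/(5(t-s))}\quad\text{for large }|x|,
\end{equation}
with $N$ independent of $(t,x)$. We need \eqref{3.2} only to justify integrations by parts.

\begin{lemma}\label{energy}
Let $m\geq2$, $P\in L_1L_\infty$, and let $\gamma(t)\geq0$ be absolutely continuous. Suppose that $u$ is smooth in $x$, absolutely continuous in $t$, and $\cL^{(\ep)}u=Pu$. Suppose also that $\Psi:=e^{\gamma|x|^2}u$, $D\Psi$, and $D^2\Psi$ decay exponentially in $x$, uniformly in $t$. Set
$$
\psi=|\Psi|^{m/2},\quad\cD=\int_{\bR^d}|\Psi|^{m-2}|D\Psi|^2\,dx.
$$
Then $\|D\psi\|_2^2\leq m^2\cD/4$, and there are $N,\delta>0$, depending only on $m$, such that for almost all $t$
\begin{equation}\label{3.3}
\frac1m\frac d{dt}\|\psi\|_2^2+\frac\cD4\leq\int_{\bR^d}\big[(\gamma'+N\gamma^2)|x|^2+N\lambda_\delta+2\gamma|x|\,|w^{(\ep)}|+|P|\big]\psi^2\,dx.
\end{equation}
\end{lemma}

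Proof. The first assertion is the chain rule. Drop the superscript $(\ep)$ and set $K=2\gamma x$, $\eta=|\Psi|^{m-2}\bar\Psi$. By the equation, the first term in \eqref{3.3} is the real part of the integral of
$$
(\gamma'|x|^2+P-c)\psi^2-\big(D\Psi-(K+g)\Psi\big)\cdot(D\eta+K\eta)-\eta(w+b)\cdot(D\Psi-K\Psi).
$$
Here
$$
\re D\Psi\cdot D\eta\geq|\Psi|^{m-2}|D\Psi|^2,\quad|D\eta|\leq(m-1)|\Psi|^{m-2}|D\Psi|.
$$
Since $w$ is real and divergence free, $\re(\eta w\cdot D\Psi)=m^{-1}w\cdot D\psi^2$ has zero integral. The other terms containing derivatives are dominated by
$$
m(|K|+|b|+|g|)|\Psi|^{m-1}|D\Psi|\leq\tfrac12|\Psi|^{m-2}|D\Psi|^2+N(|K|^2+F)\psi^2.
$$
The real part of the terms without derivatives is at most
$$
\big[\gamma'|x|^2+|P|+|K|\,|w|+N(|K|^2+F)\big]\psi^2.
$$
Finally, \eqref{2.2} with a small $\delta=\delta(m)$ gives $N\int F\psi^2\,dx\leq\cD/4+N\lambda_\delta\|\psi\|_2^2$. \qed

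\begin{theorem}\label{cauchy}
For $s\in[0,T)$ and $u_0\in C_0^\infty(\bR^d)$ the problem $\cL u=0$, $u(s)=u_0$, has a unique solution in $\cE$. It belongs to $\cE_*$, and $u_\ep\to u$ weakly in $L_2((s,T),W^1_2)$. The same is true for the adjoint problem.
\end{theorem}

Proof. Lemma \ref{energy} with $\gamma=0$, $P=0$ and Gronwall's inequality show that $u_\ep$ is bounded in $\cE$ and in each $L_\infty L_m$, $m\geq2$. The mollified coefficients converge strongly in the spaces from (a). Hence each weak limit point of $u_\ep$ is a solution of class $\cE_*$. By \eqref{3.1} the adjoint problem also has solutions in $\cE_*$. If now $u\in\cE$ is a solution with $u(s)=0$, Lemma \ref{duality} gives $(u(t),v_0)=0$ for all $t$ and $v_0\in C_0^\infty(\bR^d)$. This proves uniqueness and, with it, the convergence of the whole family. \qed

\section{Morrey norms centered at a moving point}\label{s4}

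For a function $f(z)$ on $\bR^d$ and $r\in[1,\infty)$ introduce
$$
[f]_r=\sup_{\rho\geq1}\Big(\rho^{-d}\int_{B_\rho}|f|^r\,dz\Big)^{1/r}.
$$
The first estimate below is an instance of the passage between power weights and Morrey norms used in \cite{CF}; a parabolic version is Lemma 4.4 of \cite{Kr}. The second one is the only place where we need $p\geq d$.

\begin{lemma}\label{morrey}
We have
\begin{equation}\label{4.1}
\|\jz^{-d-1}f\|_r\leq N(d)[f]_r,
\end{equation}
and for any real $\psi\in W^1_2(\bR^d)$
\begin{equation}\label{4.2}
\int_{\bR^d}|f|\psi^2\,dz\leq N(d,p)[f]_p\big(\|\jz\psi\|_2\|D\psi\|_2+\|\psi\|_2^2\big).
\end{equation}
\end{lemma}

Proof. Set $S_0=B_1$ and $S_j=B_{2^j}\setminus\bar B_{2^{j-1}}$ for $j\geq1$. On $S_j$ we have $2^j\leq2\jz$, and $\|f\|_{L_r(S_j)}\leq2^{jd/r}[f]_r$. Summing over $j$ gives \eqref{4.1}.

Next, let $m=2p/(p-2)$. By \eqref{2.1}, $m$ is finite and $1/2-1/m\leq1/d$. The Sobolev embedding theorem in $S_0$ and $S_1$ and dilations yield
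$$
\|\psi\|_{L_m(S_j)}\leq N2^{-jd/p}\big(2^j\|D\psi\|_{L_2(S_j)}+\|\psi\|_{L_2(S_j)}\big).
$$
Hence, by H\"older's inequality with exponents $p,2,m$,
$$
\int_{S_j}|f|\psi^2\,dz\leq N[f]_p\big(\|\jz\psi\|_{L_2(S_j)}\|D\psi\|_{L_2(S_j)}+\|\psi\|^2_{L_2(S_j)}\big).
$$
We sum over $j$ and use the Cauchy-Schwarz inequality. \qed

Recall that $\theta\in\bR^d$ and $\Pi=(0,T)\times Y$ are fixed. Extend functions on $(0,T)\times\bR^d$ by zero to all $t$. For such a Borel function $f$, $(s,y)\in\Pi$, and $h\in(0,1)$, set
$$
f^h(\tau,z)=f(s+h\tau,y+\tau\theta+\sqrt h\,z),\quad f^0(\tau)=f(s,y+\tau\theta),\quad\tau\in[0,1].
$$
The next lemma says that $f$ can be frozen on most segments.

\begin{lemma}\label{freeze}
Let $1\leq q<r<\infty$, and let $f\in L_qL_r$ vanish for $|x|\geq R$. Then $f^0\in L_q(0,1)$ for almost all $(s,y)$, and there are functions $H_h(s,y,\tau,z)\geq0$ such that
\begin{equation}\label{4.3}
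|f^h-f^0|+\sqrt h\,\jz|f^h|\leq H_h+2h^{1/4}\jz,
\end{equation}
\begin{equation}\label{4.4}
\lim_{h\downarrow0}\int_\Pi\int_0^1[H_h(s,y,\tau,\cdot)]_r^q\,d\tau\,dsdy=0.
\end{equation}
\end{lemma}

Proof. For any Borel $G\in L_q(\bR,L_r)$
$$
[G^h(\tau,\cdot)]_r^r\leq N\bM\big(|G(s+h\tau,\cdot)|^r\big)(y+\tau\theta).
$$
Since $\bM$ is of weak type $(1,1)$ and $q/r<1$, we have Kolmogorov's inequality
$$
\int_{\Gamma}(\bM\varphi)^{q/r}\,dx\leq N|\Gamma|^{1-q/r}\|\varphi\|_1^{q/r}.
$$
We use it with $\Gamma=Y+\tau\theta$ and integrate first in $y$, then in $s$, and last in $\tau$. For $G^0$ H\"older's inequality suffices. The result is
\begin{equation}\label{4.5}
\int_\Pi\int_0^1\big([G^h]_r^q+|G^0|^q\big)\,d\tau\,dsdy\leq N\int_\bR\|G(t)\|_r^q\,dt,
\end{equation}
with $N$ independent of $h$ and $G$. Taking $G=f$ we get the first assertion.

Choose $\varphi_h\in C_0^\infty(\bR^{d+1})$ converging to $f$ in $L_q(\bR,L_r)$ as $h\downarrow0$, so slowly that $|\varphi_h|$, $|\partial_t\varphi_h|$, and $|D\varphi_h|$ do not exceed $h^{-1/4}$. With $G=f-\varphi_h$ we have
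$$
|f^h-f^0|\leq|G^h|+|G^0|+h^{1/4}\jz.
$$
Where $f^h\neq0$, we have $\sqrt h\,\jz\leq1+R+|y|+|\theta|\leq N_0$. Therefore, everywhere
$$
\sqrt h\,\jz|f^h|\leq N_0|G^h|+h^{1/4}\jz.
$$
Thus \eqref{4.3} holds with $H_h=(1+N_0)|G^h|+|G^0|$, and \eqref{4.5} implies \eqref{4.4}. \qed

\section{Short-time asymptotics and the proof of Theorem \ref{formula}}\label{s5}

Let $\cL$ be admissible. With the data \eqref{2.4}, let $u$ and $v$ be the solutions on $(s,s+h)$ of
$$
\cL u=0,\quad u(s)=u_0,\qquad\cL^*v=0,\quad v(s+h)=v_0.
$$
For almost all $(s,y)$ the function
$$
\alpha(\tau)=\frac12\int_0^\tau\theta\cdot A^0(\sigma)\,d\sigma
$$
is well defined. We pass to the variables $(\tau,z)$ by $t=s+h\tau$, $x=y+\tau\theta+\sqrt h\,z$, and define $U,U^*$ by
\begin{equation}\label{5.1}
u=e^{\ell+\alpha(\tau)}U(\tau,z),\quad v=h^{-d/2}e^{-\ell+\alpha(1)-\alpha(\tau)}U^*(\tau,z).
\end{equation}
Also set
$$
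(\sfw,\sfb,\sfg)=\sqrt h\,(w^h,b^h,g^h),\quad(\sfc,\sfF)=h(c^h,F^h),\quad P=\tfrac12\theta\cdot(A^h-A^0).
$$
Since $\partial_t\ell=|D\ell|^2$, $D\ell=-\theta/(2h)$, and $\partial_\tau=h\partial_t+\theta\cdot D_x$, we find that
\begin{equation}\label{5.2}
\partial_\tau U-\Delta U+(\sfw+\sfb)\cdot DU+\Div(\sfg U)+\sfc U=PU,\quad U(0)=\chi,
\end{equation}
where now the derivatives are taken in $z$. The function $U^*(1-\tau,z)$ solves the same problem with the coefficients changed as in \eqref{3.1} and with all of them, and $P$, evaluated at $1-\tau$. Observe that $\sfw$ is real and divergence free. Furthermore, $\sfF$ satisfies \eqref{2.2} with $h\lambda_\delta(s+h\tau)$ in place of $\lambda_\delta$, and the integral of this function over $(0,1)$ is bounded uniformly in $h$.

\begin{theorem}\label{beam}
Any sequence $h\downarrow0$ has a subsequence along which, for almost all $(s,y)\in\Pi$ and all $m\in[1,\infty)$, $n\geq0$,
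$$
\sup_{\tau\in[0,1]}\Big(\|\jz^n(U(\tau)-e^{\tau\Delta}\chi)\|_m+\|\jz^n(U^*(\tau)-e^{(1-\tau)\Delta}\chi)\|_m\Big)\to0.
$$
\end{theorem}

Proof. Apply Lemma \ref{freeze} with $q=2$, $r=p$ to $\theta\cdot A/2$ and to $|w|+F^{1/2}$. We get functions $H=H_h$ such that
\begin{equation}\label{5.3}
|P|+\jz\big(|\sfw|+\sfF^{1/2}\big)\leq H+4h^{1/4}\jz
\end{equation}
and, along a subsequence, for almost all $(s,y)$
\begin{equation}\label{5.4}
\int_0^1[H]_p^2\,d\tau\to0.
\end{equation}
Fix such a point $(s,y)$. Conditions \eqref{5.3} and \eqref{5.4} are not affected by \eqref{3.1} or by time reversal, so it suffices to treat $U$.

{\em Step 1}. We claim that for all $m\in[1,\infty)$ and $n\geq0$
\begin{equation}\label{5.5}
\limsup_{h\downarrow0}\Big(\sup_{\tau\in[0,1]}\|\jz^nU\|_m+\int_0^1\|\jz^nDU\|_2^2\,d\tau\Big)<\infty.
\end{equation}
Since $n$ is arbitrary, we may assume that $m\geq2$. For $\ep<1$ mollify the coefficients of $\cL$ at the scale $\ep\sqrt h$, and define $U_\ep$ from the corresponding solution by \eqref{5.1}, with the same $\ell$ and $\alpha$. As $A^0$ is independent of $z$, the function $U_\ep$ satisfies \eqref{5.2} with $\sfw^{(\ep)},\sfb^{(\ep)},\sfg^{(\ep)},\sfc^{(\ep)},P^{(\ep)}$. By \eqref{3.2}, it is $O(e^{-|z|^2/6})$ along with its derivatives in $z$. Hence Lemma \ref{energy} applies to $U_\ep$ if $0\leq\gamma\leq1/8$.

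It follows from \eqref{5.3} that
$$
|P^{(\ep)}|+\jz|\sfw^{(\ep)}|\leq2H^{(\ep)}+16h^{1/4}\jz,
$$
and clearly $[H^{(\ep)}]_p\leq2[H]_p$. In the notation of Lemma \ref{energy}, estimate \eqref{4.2} now gives
$$
\int_{\bR^d}\big(|P^{(\ep)}|+2\gamma|z|\,|\sfw^{(\ep)}|\big)\psi^2\,dz\leq\frac\cD8+N\mu\int_{\bR^d}(1+|z|^2)\psi^2\,dz,
$$
where $\mu(\tau)=[H]_p^2+[H]_p+h^{1/4}$. Thus, with $N_1=N_1(d,p,m)\geq1$,
\begin{multline}\label{5.6}
\frac1m\frac d{d\tau}\|\psi\|_2^2+\frac\cD8\leq(\gamma'+N_1\gamma^2+N_1\mu)\int_{\bR^d}|z|^2\psi^2\,dz\\
+N_1\big(\mu+h\lambda_\delta(s+h\tau)\big)\|\psi\|_2^2.
\end{multline}
Take
$$
\gamma_0=\frac1{16N_1},\quad\gamma(\tau)=2\gamma_0-\frac{\gamma_0\tau}4-N_1\int_0^\tau\mu\,d\sigma.
$$
By \eqref{5.4}, for small $h$ we have $\gamma_0\leq\gamma\leq2\gamma_0\leq1/8$ on $[0,1]$. Then $N_1\gamma^2\leq\gamma_0/4$, and the first term on the right in \eqref{5.6} is nonpositive. Gronwall's inequality yields
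$$
\sup_{\tau\in[0,1]}\|e^{\gamma|z|^2}U_\ep\|_m^m+\int_0^1\cD\,d\tau\leq N,
$$
with $N$ independent of $\ep$ and of small $h$. For $m=2$ we add the observation that $\jz^n|DU_\ep|\leq N(|D\Psi|+|\Psi|)$, where $\Psi=e^{\gamma|z|^2}U_\ep$. By Theorem \ref{cauchy} and weak lower semicontinuity of the norms, these bounds pass to $U$ as $\ep\downarrow0$. The first of them holds for every $\tau$ by weak continuity. This proves \eqref{5.5}.

{\em Step 2}. Write \eqref{5.2} as
$$
\partial_\tau U-\Delta U=f-\Div(\sfg U),\quad f=PU-(\sfw+\sfb)\cdot DU-\sfc U.
$$
Set $M=\jz^{-d-2}(H+4h^{1/4}\jz)$. Since $[H]_2\leq N[H]_p$, it follows from \eqref{4.1} and \eqref{5.4} that $M\to0$ in $L_2L_2$ and in $L_2L_p$. By \eqref{5.3}
$$
|f|\leq M\jz^{d+2}(|U|+|DU|)+M^2\jz^{2d+4}|U|,\quad|\sfg U|\leq M\jz^{d+2}|U|.
$$
H\"older's inequality and \eqref{5.5} with $m=2$, $p/(p-2)$, and $2p/(p-2)$ show that $f\to0$ in $L_1L_1$ and $\sfg U\to0$ in $L_2L_2$.

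Let $Z(\tau)=U(\tau)-e^{\tau\Delta}\chi$ and $\eta\in C_0^\infty(\bR^d)$. Testing the equation on $(0,\tau)$ with $e^{(\tau-\sigma)\Delta}\eta$, we get
$$
|(Z(\tau),\eta)|\leq\|f\|_{L_1L_1}\|\eta\|_\infty+\|\sfg U\|_{L_2L_2}\|\eta\|_2.
$$
Hence $Z(\tau)\to0$ in $L_1(B_\rho)$ for any $\rho$, uniformly in $\tau$. Owing to \eqref{5.5}, the same is true in $L_1(\bR^d)$. To finish the proof we use \eqref{5.5} once more along with
$$
\|\jz^nZ\|_m^{2m}\leq\|Z\|_1\int_{\bR^d}\jz^{2nm}|Z|^{2m-1}\,dz.
$$
\qed

{\bf Proof of Theorem \ref{formula}}. By \eqref{2.4} and \eqref{5.1},
$$
I_h(s,y)=e^{\alpha(1)}(U(1),\chi).
$$
According to Theorem \ref{beam}, any sequence $h\downarrow0$ has a subsequence along which this converges to $\kappa e^{\alpha(1)}$ almost everywhere on $\Pi$. Since $\Pi$ has finite measure, \eqref{2.5} follows. \qed

\section{X-ray transforms and the proof of Theorem \ref{main}}\label{s6}

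From now on the assumptions of Theorem \ref{main} are in force. For $s\in(0,T)$ and $u_0\in C_0^\infty(\bR^d\setminus\bar B_R)$, let $u_j$ be the solution of $\cL_ju_j=0$, $u_j(s)=u_0$, in the whole space.

\begin{lemma}\label{glue}
We have $u_1(t)=u_2(t)$ outside $\bar\Omega$ for all $t\in[s,T]$.
\end{lemma}

Proof. Extend $u_j$ by zero for $t<s$. For $\eta\in C_0^\infty([0,T)\times\bR^d)$
\begin{equation}\label{6.1}
\int_0^T\big[\fra_j(u_j,\eta)-(u_j,\partial_t\eta)\big]\,dt=(u_0,\eta(s)).
\end{equation}
Since $u_0=0$ in $\Omega$, the restriction of $u_1$ to $Q$ gives an element of $\cC(\cL_1)$. Let $u$ be a solution of $\cL_2u=0$ in $Q$ with the same Cauchy data, and extend it by $u_1$ outside $Q$. The traces agree, so $u\in\cE$. The fluxes agree, and so do the coefficients outside $Q$. Therefore, $u$ satisfies \eqref{6.1} with $j=2$. Then $u-u_2$ solves the homogeneous Cauchy problem for $\cL_2$ on $(0,T)$ and vanishes by Theorem \ref{cauchy}. Weak continuity gives the assertion for all $t$. \qed

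For $\omega\in S^{d-1}$ and $x\in\omega^\perp$ set
$$
X_\omega f(x)=\int_\bR f(x+\sigma\omega)\,d\sigma.
$$
The Fourier transform of $X_\omega f$ is the restriction of $\hat f$ to $\omega^\perp$. For complex $A$, formula \eqref{2.5} gives line integrals only modulo $4\pi i$. We remove this ambiguity by the principle that integer-valued functions with half a derivative in $L_2$ are constant (see \cite{BBM}).

\begin{lemma}\label{integer}
Let a vector field $E\in L_2$ vanish outside $B_R$. Suppose that for almost all $\omega$ the function $f_\omega=X_\omega(\omega\cdot E)$ takes integer values almost everywhere. Then $D_iE^j=D_jE^i$ for all $i,j$.
\end{lemma}

Proof. By rotational invariance and Plancherel's theorem
$$
\int_{S^{d-1}}\int_{\omega^\perp}|\xi|\,|\hat E(\xi)|^2\,d\xi d\omega=N(d)\|E\|_2^2.
$$
Hence $\int|\xi|\,|\hat f_\omega|^2\,d\xi<\infty$ for almost all $\omega$. Take such an $\omega$ for which $f=f_\omega$ is integer valued. With the norms taken over $\omega^\perp$, as $a\to0$ in $\omega^\perp$,
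$$
\|f(\cdot+a)-f\|_1\leq\|f(\cdot+a)-f\|_2^2\leq N\int_{\omega^\perp}\min(|a|^2|\xi|^2,1)|\hat f|^2\,d\xi=o(|a|)
$$
by dominated convergence. For any fixed $a$ it follows that
$$
\|f(\cdot+a)-f\|_1\leq n\|f(\cdot+a/n)-f\|_1\to0
$$
as $n\to\infty$. So $f$ is constant, and it is zero because its support is bounded.

Since $\hat E$ is continuous, we conclude that $\omega\cdot\hat E(\xi)=0$ whenever $\omega\perp\xi$. This means that $\xi^i\hat E^j=\xi^j\hat E^i$. \qed

The last lemma justifies the gauge transformation with a rough $\phi$.

\begin{lemma}\label{gauge}
Let $\phi$ be as in assertion (i) of Theorem \ref{main}, let $\re\phi$ be bounded, and let $V\in L_1L_r$, $r>1$. Then $\tilde u:=e^{-\phi}u_1$ belongs to $\cE_*$ and solves
$$
\cL_2\tilde u=-V\tilde u,\quad\tilde u(s)=u_0.
$$
\end{lemma}

Proof. The support of $V$ is bounded, so we may assume that $r\leq p/2$. Since $D\phi\in L_2L_p$ and $u_1\in\cE_*$, we have $u_1D\phi\in L_2L_2$, and hence $\tilde u\in\cE_*$. The equation for $u_1$ and \eqref{2.3} can be written as
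$$
\partial_tu_1=\Div G+f,\quad\partial_t\phi=\Div G_0+f_0,
$$
where
$$
G=Du_1-g_1u_1\in L_2L_2,\quad f=-(A_1-g_1)\cdot Du_1-c_1u_1\in L_1L_1,
$$
$$
G_0=D\phi+g_2-g_1\in L_2L_p,\quad f_0=V+c_2-c_1+(D\phi-A_1)\cdot D\phi\in L_1L_r.
$$
Thus $u_1^{(\ep)}$ and $\phi^{(\ep)}$ are absolutely continuous in $t$, and for small $\ep$ the function $u_1^{(\ep)}\exp(-\phi^{(\ep)})$ equals $u_0^{(\ep)}$ at $t=s$. We differentiate this function in $t$, multiply by $\eta\in C_0^\infty(\bR^d)$, integrate by parts, and let $\ep\downarrow0$. The passage to the limit is legitimate, because the exponentials converge boundedly almost everywhere and, by H\"older's inequality, $|G|\,|D\phi|$, $|G_0|(|Du_1|+|u_1D\phi|)$, and $f_0u_1$ are integrable. For almost all $t$ we obtain that $(\tilde u(t),\eta)-(u_0,\eta)$ is the integral over $(s,t)\times\bR^d$ of
$$
-e^{-\phi}G\cdot(D\eta-\eta D\phi)+e^{-\phi}f\eta+G_0\cdot D(\tilde u\eta)-f_0\tilde u\eta.
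$$
After substituting $e^{-\phi}Du_1=D\tilde u+\tilde uD\phi$ and $A_1=A_2+2D\phi$, this becomes
$$
-D\tilde u\cdot D\eta-\eta(A_2-g_2)\cdot D\tilde u+\tilde ug_2\cdot D\eta-(c_2+V)\tilde u\eta,
$$
as required. \qed

{\bf Proof of Theorem \ref{main}}. For $\omega\in S^{d-1}$ take
$$
\theta=(4R+4)\omega,\quad Y=B_R(-\theta/2).
$$
If $y\in Y$, the functions \eqref{2.4} are supported outside $\bar B_R$, and the segment $[y,y+\theta]$ contains the whole intersection of its line with $B_R$. Every line with direction $\omega$ that meets $B_R$ also meets $Y$. We attach the index $j$ to the objects of Section \ref{s5} constructed from $\cL_j$.

(i) By Lemma \ref{glue}, the function $I_h$ is the same for $\cL_1$ and $\cL_2$. Theorem \ref{formula} then shows that for each $\omega$
$$
\exp\big(\tfrac12X_\omega(\omega\cdot(A_1-A_2)(s,\cdot))(x)\big)=1
$$
for almost all $(s,x)\in(0,T)\times\omega^\perp$. By Fubini's theorem, for almost all $s$ Lemma \ref{integer} applies to $E=(A_1-A_2)(s,\cdot)/(4\pi i)$. For these $s$ we get $A_1-A_2=2D\phi$ in $\bR^d$. The function $\phi(s,\cdot)$ is constant on the connected set $\bR^d\setminus\bar\Omega$, and we take this constant to be zero. Then $2\phi$ is the integral of $A_1^1-A_2^1$ in $x^1$ from $-\infty$. Hence $\phi$ is jointly measurable and belongs to $L_2((0,T),W^1_p)$.

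(ii) We may assume that $r\leq2$. The function $V\tilde u$ from Lemma \ref{gauge} is in $L_1L_{r'}$ for any $r'\in(1,r)$. Apply Lemma \ref{duality} for the operator $\cL_2$ to $\tilde u-u_2$ and $v_2$. We have $\tilde u(s)=u_2(s)$ and, by Lemma \ref{glue}, $\tilde u=u_1=u_2$ on the support of $v_0$ at time $s+h$. Therefore,
$$
\int_s^{s+h}\int_{\bR^d}Wu_1v_2\,dxdt=0,\quad W:=Ve^{-\phi}\in L_1L_r.
$$
In the variables of \eqref{5.1}, after dividing by $he^{\alpha_2(1)}$, this reads
\begin{equation}\label{6.2}
\int_0^1e^{\alpha_1(\tau)-\alpha_2(\tau)}\int_{\bR^d}W^hU_1U_2^*\,dzd\tau=0.
\end{equation}
The exponential factor is bounded in $\tau$ and independent of $h$. By Lemma \ref{freeze} with $q=1$ and by \eqref{4.1}, along a sequence $h\downarrow0$, for almost all $(s,y)$
$$
\int_0^1\|\jz^{-d-2}(W^h-W^0)\|_r\,d\tau\to0.
$$
By Theorem \ref{beam}, along a subsequence, for almost all $(s,y)$ the functions $\jz^{d+2}U_1U_2^*$ stay bounded in $L_\infty L_{r/(r-1)}$ and, uniformly in $\tau$,
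$$
(U_1,U_2^*)\to(e^{\tau\Delta}\chi,e^{(1-\tau)\Delta}\chi)=\kappa.
$$
Hence \eqref{6.2} implies that
$$
\int_0^1e^{\alpha_1(\tau)-\alpha_2(\tau)}W(s,y+\tau\theta)\,d\tau=0.
$$
Sobolev functions are absolutely continuous on almost all lines of a given direction, and $\phi(s,\cdot)=0$ near $y$. So $\alpha_1(\tau)-\alpha_2(\tau)=\phi(s,y+\tau\theta)$ for almost all $(s,y,\tau)$, and the last integrand is $V(s,y+\tau\theta)$. We see that for each $\omega$ we have $X_\omega V(s,\cdot)=0$ for almost all $s$. By Fubini's theorem, for almost all $s$ the continuous function $\hat V(s,\cdot)$ vanishes on almost all hyperplanes $\omega^\perp$. Thus $V=0$.

(iii) For almost all $t$ the function $\phi(t,\cdot)\in W^1_2(\Omega)$ is harmonic in $\Omega$ and has zero trace. Hence $\phi=0$ and $A_1=A_2$. If also $g_1=g_2$, then $V=c_1-c_2\in L_1L_{p/2}$ with $p/2>1$, and (ii) gives $c_1=c_2$. \qed

\end{document}
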